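# Simple Weight Modules for Weyl Algebras by Induction from a Stabilizer

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the Bekkert–Benkart–Futorny classification of simple weight modules for Weyl algebras of finite or countable rank over any field. All the modules come from one formula, applied to modules induced from the stabilizer of a weight. The proof needs no hypothesis on maximal breaks, and it corrects the statement in positive characteristic.

## 1 Introduction.

Let $\mathbb K$ be a field of characteristic $p\ge 0$, and let $1\le n\le\infty$. The *Weyl algebra* $A=A_n$ has generators $x_i,\partial_i$, indexed by the positive integers $i\le n$, and relations

$$[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{i,j}. \tag{1}$$

Write $D$ for the polynomial subalgebra in the elements $t_i=\partial_ix_i$, and $\sigma_i$ for its automorphism $t_j\mapsto t_j-\delta_{i,j}$. A *weight module* is an $A$-module $V$ which is the direct sum of the spaces $V_{\mathfrak n}=\{v\in V\mid \mathfrak nv=0\}$, where $\mathfrak n$ runs over the maximal ideals of $D$.

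Weight modules in rank one were studied in [B1] and [DGO]. Bekkert, Benkart and Futorny [BBF, Theorem 4.7] classified the simple ones for all $n$ and $\mathbb K$, assuming for $n=\infty$ that a degenerate orbit has a maximal break. Their proof attaches a category with generators and relations to each orbit, computes its skeleton, finds the simple modules of the skeleton, and carries them back through a Morita equivalence. For algebraically closed fields of characteristic $0$ and cardinality larger than the rank, [FGM, Theorem 5] has a direct proof without maximal breaks. Hartwig [H] treats twisted generalized Weyl algebras through the subalgebra preserving a weight space, and gives explicit formulas for simple modules without proper inner breaks. All simple $A_1$-modules in characteristic $p>0$ are described in [B2].

Our proof rests on one observation. Suppose $p>0$. The operator $x_i$ is bijective on each weight space except possibly where $t_i=0$. There $\partial_i^{p-1}$ shifts weights in the same way and *is* bijective. Using $-\partial_i^{p-1}$ in place of $x_i$ at those weights makes a group act on every weight module, and the module is then induced from one weight space. The formula which recovers $x_i$ and $\partial_i$ from the group action also constructs the simple modules in characteristic $0$. No orbit category, skeleton, quiver or Morita theory is needed, and we quote no result about modules.

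Several ingredients are old. Induction from a stabilizer goes back to Clifford [C]. Away from breaks, formula (5) below is the usual embedding of $A$ in a skew group ring. The central elements $x_i^p,\partial_i^p$ are classical [R], and they also underlie the parameters of [BBF]. The short argument about $a_i,b_i$ in Theorem 4.3(ii) is that of [BBF, Proposition 4.5]. In characteristic $0$ we use the principle that one weight determines a simple module, as do [BBF, Remark 2.1] and [FGM]. We prove each of these facts where it is needed.

In characteristic $p>0$, the statement of [BBF, Theorem 4.7] needs correction, and it is the corrected statement that we prove. Its ideals must be left ideals, taken up to similarity and with repetitions removed. Its skew polynomial ring must also be built from the whole stabilizer of a weight, since otherwise the theorem fails already for $A_2$ over $\mathbb F_2$. These comments, and all our references to [BBF], concern the 2002 arXiv version. We do not treat its results on representation type.

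Section 2 fixes notation. Section 3 contains the construction and its converse, and Section 4 deduces the classification. Section 5, which the proof does not use, matches our modules with those of [BBF] and justifies the corrections.

## 2 Weights and their stabilizers.

**2.1.** For $d\in D$, the relations (1) give

$$\partial_ix_i=t_i,\qquad x_i\partial_i=\sigma_i(t_i),\qquad x_id=\sigma_i(d)x_i,\qquad \partial_id=\sigma_i^{-1}(d)\partial_i. \tag{2}$$

Throughout, $k=(k_i)$ is a tuple of integers with finitely many nonzero entries, and $\sigma^k=\prod_i\sigma_i^{k_i}$. Put $v_k=\prod_{k_i>0}x_i^{k_i}\prod_{k_i<0}\partial_i^{-k_i}$. By (2), for any weight module $V$,

$$A=\sum_k Dv_k,\qquad v_kV_{\mathfrak n}\subseteq V_{\sigma^k(\mathfrak n)}. \tag{3}$$

An element of $D\setminus\mathfrak n$ acts invertibly on $V_{\mathfrak n}$, so the first two relations in (2) show that

$$x_i:V_{\mathfrak n}\to V_{\sigma_i(\mathfrak n)}\ \text{ and }\ \partial_i:V_{\sigma_i(\mathfrak n)}\to V_{\mathfrak n}\ \text{ are bijective if } t_i\notin\mathfrak n. \tag{4}$$

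Since $V$ is semisimple over $D$, every submodule is the sum of its weight spaces. By (3), the *support* $\{\mathfrak n\mid V_{\mathfrak n}\ne0\}$ of a simple weight module lies in a single orbit of the group generated by the $\sigma_i$.

**2.2.** Fix an orbit $\mathcal O$ and any $\mathfrak m\in\mathcal O$. Put $\mathbb F=D/\mathfrak m$, and let $\mathcal W_{\mathcal O}$ be the category of weight modules with support in $\mathcal O$.

An ideal $\mathfrak n$ containing $t_i$ is a *break* for $i$. Let $I$ be the set of indices for which $\mathcal O$ contains a break. The orbit is *degenerate* if $I\neq\emptyset$, and a *maximal break* is an element of $\mathcal O$ containing every $t_i$, $i\in I$. We do not assume that one exists.

For $i\in I$, each $\mathfrak n\in\mathcal O$ contains $t_i-\lambda_i(\mathfrak n)$ for a unique $\lambda_i(\mathfrak n)\in\mathbb Z\cdot1\subseteq\mathbb K$, and $\lambda_i(\sigma^k(\mathfrak n))=\lambda_i(\mathfrak n)+k_i$.

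**2.3.** Let $G$ be the abelian group with one generator $u_i$ for each index $i$, subject to $u_i^p=1$ for $i\in I$. For $p=0$ these relations are vacuous. The group $G$ acts on $D$ through $u_i\mapsto\sigma_i$. Let $H$ be the stabilizer of $\mathfrak m$. As $G$ is abelian, $H$ is the stabilizer of every element of $\mathcal O$.

**Lemma 2.4.** *If $p=0$, then $H=1$.*

**Proof.** Let $u^k\in H$, and define a $\mathbb K$-algebra map $\varphi:D\to\mathbb F[s]$ by $t_i\mapsto(t_i+\mathfrak m)-k_is$. For $f\in\mathfrak m$, the value of $\varphi(f)$ at any integer $r$ is $\sigma^{rk}(f)+\mathfrak m=0$. Hence $\varphi(\mathfrak m)=0$, and $\varphi(D)$ is a field. A subfield of $\mathbb F[s]$ consists of constants, so $k=0$. $\square$

## 3 Equivariant modules.

**3.1.** An *equivariant module* is a $D$-module $M=\bigoplus_{\mathfrak n\in\mathcal O}M_{\mathfrak n}$ equipped with

- a $\mathbb K$-linear action of $G$ such that $gd=g(d)g$ for $g\in G$ and $d\in D$;
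- operators $a_i,b_i$ $(i\in I)$ which commute with $D$, with $G$ and with one another, and satisfy $a_ib_i=0$.

The space $M_{\mathfrak m}$ is then a module over the skew group ring

$$\mathfrak R=\bigoplus_{h\in H}\Big(\mathbb F[a_i,b_i\mid i\in I]\big/(a_ib_i\mid i\in I)\Big)h,$$

in which the $a_i,b_i$ are central and $h\mu=h(\mu)h$ for $\mu\in\mathbb F$. Conversely, an $\mathfrak R$-module $N$ gives the equivariant module

$$\operatorname{Ind}N=\mathbb KG\otimes_{\mathbb KH}N=\bigoplus_{g\in G/H}g\otimes N,\qquad d(g\otimes w)=g\otimes g^{-1}(d)w,$$

where $G$ acts on the first factor and $a_i,b_i$ act on the second.

**Lemma 3.2.** *The functors $M\mapsto M_{\mathfrak m}$ and $N\mapsto\operatorname{Ind}N$ are inverse equivalences between equivariant modules and $\mathfrak R$-modules.*

**Proof.** The weight space of $\operatorname{Ind}N$ at $g(\mathfrak m)$ is $g\otimes N$, so $(\operatorname{Ind}N)_{\mathfrak m}=N$. Each $g\in G$ maps $M_{\mathfrak m}$ bijectively onto $M_{g(\mathfrak m)}$, so the natural map $\operatorname{Ind}M_{\mathfrak m}\to M$, $g\otimes w\mapsto gw$, is an isomorphism. $\square$

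Let $e_i$ denote the projection which is the identity on the weight spaces with $t_i\in\mathfrak n$ and zero on the others. Thus $t_ie_i=0$. For $i\notin I$ we have $e_i=0$, and terms containing it are omitted.

**Proposition 3.3.** *In any characteristic, the formulas*

$$x_i=u_i\,(1-e_i+a_ie_i),\qquad \partial_i=(t_i-b_ie_i)\,u_i^{-1} \tag{5}$$

*extend the action of $D$ on an equivariant module to an action of $A$.*

**Proof.** The two factors in parentheses commute. Their product is $t_i$, because $t_ie_i=0$, $(1-e_i)e_i=0$ and $a_ib_i=0$. Hence $\partial_ix_i=t_i$ and $x_i\partial_i=u_it_iu_i^{-1}=t_i-1$. For $j\ne i$, the automorphism $\sigma_j$ fixes $t_i$, so $u_j$ commutes with $t_i$ and $e_i$. Thus the operators (5) with different indices commute. $\square$

**Proposition 3.4.** *Let $p>0$. Every $V\in\mathcal W_{\mathcal O}$ arises through (5) from exactly one equivariant structure on the $D$-module $V$, namely*

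$$u_i=x_i(1-e_i)-\partial_i^{p-1}e_i,\qquad a_i=x_i^p,\qquad b_i=\partial_i^p. \tag{6}$$

*Consequently $\operatorname{Ind}$ is an equivalence from $\mathfrak R$-modules to $\mathcal W_{\mathcal O}$.*

**Proof.** Define operators by (6). The elements $x_i^p,\partial_i^p$ are central by (1), the $u_i$ commute with one another, and $u_id=\sigma_i(d)u_i$ since $\sigma_i^{1-p}=\sigma_i$. The remaining conditions involve one index at a time. If $i\notin I$, then $x_i$ is bijective by (4), and (5) is equivalent to $u_i=x_i$.

Let $i\in I$, and drop the index. Then $V$ is the sum of the eigenspaces $V^\lambda$ of $t$, $\lambda\in\mathbb F_p$, and (5) is equivalent to

$$x=u,\ \ \partial u=\lambda\ \text{ on }V^\lambda\ (\lambda\ne0);\qquad x=au,\ \ \partial u=-b\ \text{ on }V^0. \tag{7}$$

From (2) we get $x^r\partial^r=(t-1)\cdots(t-r)$. For $r=p$ this gives $ab=0$. For $r=p-1$ it gives $x^{p-1}\partial^{p-1}=-1$ on $V^0$, by Wilson's theorem. Now $u$ consists of the $p$ arrows

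$$V^1\xrightarrow{\ x\ }\cdots\xrightarrow{\ x\ }V^{p}=V^0\xrightarrow{\,-\partial^{p-1}\,}V^1 .$$

The first $p-1$ are bijective by (4), and we have just seen that the last is the inverse of their composite. Hence $u^p=1$, and (6) is an equivariant structure. It satisfies (7) for $\lambda\ne0$ by definition. On $V^0$ we have $au=x\cdot x^{p-1}u=x$ and $\partial u=-\partial^p=-b$.

Conversely, take any equivariant structure satisfying (7). Then $u=x$ on $V^\lambda$ for $\lambda\neq0$, and $u^p=1$ determines $u$ on $V^0$. Going once around the cycle in each direction gives $x^p=au^p=a$ and $\partial^p=-(p-1)!\,bu^{-p}=b$. This proves uniqueness.

Finally, $D$-linear maps commute with the $e_i$. So (5) and (6) show that the two structures have the same homomorphisms, and Lemma 3.2 gives the last assertion. $\square$

## 4 The simple weight modules.

**4.1.** Suppose $p=0$. Divide $\mathcal O$ into *chambers*: two ideals lie in the same chamber if, for each $i\in I$, their integers $\lambda_i$ are both $\le0$ or both $\ge1$. Thus $\mathfrak n$ and $\sigma_i(\mathfrak n)$ share a chamber exactly when $t_i\notin\mathfrak n$.

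Apply Proposition 3.3 to $\bigoplus_{\mathfrak n\in\mathcal O}D/\mathfrak n\cong\operatorname{Ind}\mathbb F$, with $u_i$ induced by $\sigma_i$ and $a_i=b_i=0$. Then $x_i$ and $\partial_i$ vanish on the steps between different chambers. Each chamber $\Omega$ therefore gives a submodule $S(\Omega)=\bigoplus_{\mathfrak n\in\Omega}D/\mathfrak n$, on which

$$x_i(d+\mathfrak n)=\sigma_i(d)+\sigma_i(\mathfrak n),\qquad \partial_i(d+\mathfrak n)=t_i\sigma_i^{-1}(d)+\sigma_i^{-1}(\mathfrak n), \tag{8}$$

with terms of weight outside $\Omega$ read as $0$.

A nondegenerate orbit is a single chamber and gives $S(\mathcal O)$. If $\mathfrak m$ is a maximal break, then $\lambda_i(\sigma^k(\mathfrak m))=k_i$ for $i\in I$. Each chamber $\Omega$ then contains exactly one element $\mathfrak p$ of

$$\mathfrak B_{\mathcal O}=\{\sigma^k(\mathfrak m)\mid k_i\in\{0,1\}\text{ for }i\in I,\ k_i=0\text{ for }i\notin I\},$$

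and we write $S(\mathcal O,\mathfrak p)=S(\Omega)$. These are the modules of [BBF, (14)–(16)].

**4.2.** Suppose $p>0$. Choose $\Gamma\subseteq I$ and $\xi:\Gamma\to\{0,1\}$. For $i\in\Gamma$, let $d_i$ be $a_i$ or $b_i$ according as $\xi(i)$ is $0$ or $1$. Setting all the other $a_i,b_i$ equal to zero in $\mathfrak R$ leaves the ring

$$\mathfrak R_{\Gamma,\xi}=\bigoplus_{h\in H}\mathbb F[d_i\mid i\in\Gamma]\,h.$$

For a maximal left ideal $\mathfrak N$ of this ring which contains no $d_i$, put

$$S(\mathcal O,\Gamma,\xi,\mathfrak N)=\operatorname{Ind}(\mathfrak R_{\Gamma,\xi}/\mathfrak N),$$

with $A$ acting by (5). As usual, two left ideals are *similar* if their quotients are isomorphic modules. In a commutative ring this means that they are equal.

**Theorem 4.3.** *Let $\mathbb K$ be any field, let $1\le n\le\infty$, and let $\mathcal O$ be any orbit.*

(i) *If $p=0$, the simple modules in $\mathcal W_{\mathcal O}$ are, up to isomorphism, exactly the $S(\Omega)$, and these are pairwise nonisomorphic. In particular, the list consists of $S(\mathcal O)$ if $\mathcal O$ is nondegenerate, and of the $S(\mathcal O,\mathfrak p)$, $\mathfrak p\in\mathfrak B_{\mathcal O}$, if $\mathcal O$ is degenerate and has a maximal break.*

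(ii) *If $p>0$, the simple modules in $\mathcal W_{\mathcal O}$ are, up to isomorphism, exactly the $S(\mathcal O,\Gamma,\xi,\mathfrak N)$. Each has support $\mathcal O$. Two of them are isomorphic if and only if they have the same $(\Gamma,\xi)$ and similar left ideals $\mathfrak N$.*

**Proof.** (i) A nonzero submodule of $S(\Omega)$ contains some $D/\mathfrak n$. Any two elements of $\Omega$ are joined by finitely many steps $\sigma_i^{\pm1}$ along which each $\lambda_i$ is monotone, and such steps stay in $\Omega$. By (4) the submodule is all of $S(\Omega)$. So the $S(\Omega)$ are simple, and their supports distinguish them.

Let $V\in\mathcal W_{\mathcal O}$ be simple, and choose $0\ne v\in V_{\mathfrak n}$. Let $\Omega$ be the chamber of $\mathfrak n$, and put $w=1+\mathfrak n\in S(\Omega)$. Consider the submodule $U=A(v,w)$ of $V\oplus S(\Omega)$. By (3) and Lemma 2.4, $U_{\mathfrak n}$ is the line $(D/\mathfrak n)(v,w)$, which contains neither $(v,0)$ nor $(0,w)$. Hence $U$ meets each of the two simple summands in $0$. Both projections of $U$ are therefore injective, and being nonzero they are surjective. Thus $V\cong U\cong S(\Omega)$.

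(ii) By Proposition 3.4, $\operatorname{Ind}$ matches the isomorphism classes of simple $\mathfrak R$-modules $N$ with those of simple modules in $\mathcal W_{\mathcal O}$. Each such $\operatorname{Ind}N$ has support $\mathcal O$.

If $a_iN\ne0$, then $a_iN=N$ because $a_i$ is central, and so $b_iN=b_ia_iN=0$. Hence there is a unique pair $(\Gamma,\xi)$ such that the $d_i$ are precisely those of the $a_i,b_i$ which do not annihilate $N$. The simple modules belonging to this pair are the quotients $\mathfrak R_{\Gamma,\xi}/\mathfrak N$ by maximal left ideals on which no $d_i$ acts as zero. Since $d_i$ is central, it acts as zero exactly when $d_i\in\mathfrak N$. Two such quotients are isomorphic exactly when the left ideals are similar. $\square$

## 5 Examples.

In this section $p>0$. Let $r_i\in\{1,p\}$ be the least positive integer with $\sigma_i^{r_i}(\mathfrak m)=\mathfrak m$. By (2.2), $r_i=p$ for $i\in I$, and $H$ lies in the free abelian group on the $u_j$, $j\notin I$. So $H$ is free abelian, and $\mathfrak R_{\Gamma,\xi}$ is a skew Laurent polynomial ring over $\mathbb F[d_i\mid i\in\Gamma]$ in any basis of $H$. Let $H_0\subseteq H$ be the subgroup with basis $c_j=u_j^{r_j}$, $j\notin I$.

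### 5.1. Case $H=H_0$

This case includes $n=1$ and $\mathbb F=\mathbb K$. Here $\mathfrak R_{\Gamma,\xi}$ is the ring [BBF, (17)]. Take $\mathfrak m$ to be a maximal break if $\mathcal O$ is degenerate, as is done there.

The elements $u^k$ with $-r_i<k_i\le0$ represent $G/H$. For such $k$ and for $w\in\mathfrak R_{\Gamma,\xi}/\mathfrak N$, write $w_k=u^k\otimes w$. Let $k'$ be obtained by adding $1$ to $k_i$ and reducing modulo $r_i$ into the same range. Then (5) reads

$$x_iw_k=\begin{cases}w_{k'}&k_i\ne0,\\ (a_iw)_{k'}&k_i=0,\ i\in I,\\ (c_iw)_{k'}&k_i=0,\ i\notin I,\end{cases}\qquad
\partial_iw_{k'}=\begin{cases}t_iw_k&k_i\ne0,\\ -(b_iw)_k&k_i=0,\ i\in I,\\ t_i(c_i^{-1}w)_k&k_i=0,\ i\notin I.\end{cases}$$

The module specified in the proof of [BBF, Theorem 4.7(ii)] has weight space $\mathfrak R_{\Gamma,\xi}/\mathfrak N$ at $\mathfrak m$, on which $x_i^p,\partial_i^p,x_j^{r_j}$ act as $a_i,b_i,c_j$; see [BBF, (12)]. By Proposition 3.4 it is our $S(\mathcal O,\Gamma,\xi,\mathfrak N)$. The formulas above replace [BBF, (19), (20)], which contain misprints. For example, the factor $t_i$ in the second line of (20) vanishes at the weight concerned.

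Left ideals and similarity are needed when the ring is noncommutative, and similarity already appears for $n=1$ in [BBF, 5.1]. The condition $d_i\notin\mathfrak N$ loses no module. If $d_i\in\mathfrak N$, the same module is obtained from $\Gamma\setminus\{i\}$.

### 5.2. Case $H\ne H_0$

Let $\mathbb K=\mathbb F_2$, $n=2$ and $\mathfrak m=(t_1^2+t_1+1,\ t_2-t_1)$. Then $\mathbb F=\mathbb F_4$, the orbit is nondegenerate, and $r_1=r_2=2$. The ring [BBF, (17)] is the commutative ring $\mathbb F_4[c_1^{\pm1},c_2^{\pm1}]$, which has nine maximal ideals with quotient $\mathbb F_4$. The theorem as printed therefore lists nine nonisomorphic simple modules with $\dim_{\mathbb F}V_{\mathfrak m}=1$.

In fact there is only one. The group $H$ has basis $c_1=u_1^2$ and $h=u_1u_2$, and $h$ acts on $\mathbb F_4$ by $\mu\mapsto\mu^2$. If $V_{\mathfrak m}=\mathbb Fw$, then $c_1$ acts by a nonzero scalar which commutes with $h$, so $c_1=1$. If $hw=\mu w$, then $h$ fixes $\mu^{-1}w$. Thus the $\mathfrak R$-module $V_{\mathfrak m}$ is unique up to isomorphism, and so is $V$ by Proposition 3.4. Hence $H$ cannot be replaced by $H_0$ in Theorem 4.3.
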